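\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Schottky sets and growth of quotients]{Schottky sets and growth of quotients of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20F67}
\keywords{Growth, relatively hyperbolic groups, Dehn filling, free semigroups}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem that the growth rate of a relatively hyperbolic group is a limit of growth rates of relatively hyperbolic proper quotients, both for word metrics and for cusp-uniform actions. A pigeonhole argument produces a free semigroup of almost full growth whose freeness is guaranteed by finitely many inequalities between distances in a hyperbolic space. These inequalities survive a long Dehn filling, so the semigroup remains free in the quotient.
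\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Relatively hyperbolic groups have many quotients, and one can ask how much growth is lost in passing to them. W.~Yang \cite{Yang} showed that the loss can be made arbitrarily small. The purpose of this paper is to derive his result from the Dehn filling theorem by an elementary argument.

\subsection{Growth rates of quotients}
Let a group $G$ act properly by isometries on a proper geodesic space $(X,d)$ with basepoint $o$. Put $\ell(g)=d(o,go)$ and $B(t)=\{g\in G:\ell(g)\le t\}$. The \emph{growth rate} of $A\subset G$ is
$$
\omega(A)=\limsup_{t\to\infty}\frac{\log\sharp(A\cap B(t))}{t}.
$$
A quotient $\pi:G\to\bar G=G/N$ acts on $X/N$, and its ball of radius $t$ is $\pi(B(t))$. Growth rates of subsets of $\bar G$ are computed with these balls, so $\omega(\bar G)\le\omega(G)$. The quotient is \emph{proper} if $N$ is infinite. As in \cite{Yang}, the relatively hyperbolic groups under study are non-elementary: they are not virtually cyclic, and their peripheral subgroups are proper.

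When $X$ is a Cayley graph of such a group, $\omega(\bar G)<\omega(G)$ for every proper quotient \cite{Yang14}. The main theorem says that there is no uniform gap.

\begin{thm}[{\cite[Theorem 1.2]{Yang}}]\label{ThmA}
Let $G$ be a non-elementary relatively hyperbolic group, equipped with the word metric of a finite generating set. Then $G$ has non-elementary relatively hyperbolic proper quotients $\bar G_n$ with $\omega(\bar G_n)\to\omega(G)$.
\end{thm}

Earlier results of this kind are due to Shukhov \cite{Shu} and Erschler \cite{Ers} for small cancellation groups, and to Coulon \cite{Cou} for periodic quotients of torsion-free hyperbolic groups.

The second statement concerns the actions by which relative hyperbolicity is defined.

\begin{defn}\label{CuspDefn}
A proper isometric action of $G$ on a proper geodesic hyperbolic space $X$, with no global fixed point in $\partial X$, is \emph{cusp-uniform} if there is an invariant family of disjoint open horoballs, centered at the parabolic points, such that $G$ is cocompact on the complement of their union $\mathcal U$. In this case $G$ is \emph{hyperbolic relative to} its maximal parabolic subgroups.
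\end{defn}

The action has the \emph{parabolic gap property} if $\omega(P)<\omega(G)$ for every maximal parabolic subgroup $P$. A quotient $\pi:G\to\bar G$ has this property if $\omega(\pi(P))<\omega(\bar G)$ for every such $P$.

\begin{thm}[{\cite[Theorem 1.4]{Yang}}]\label{ThmB}
Let a non-elementary group $G$ have a cusp-uniform action on $X$ with $\omega(G)<\infty$ and the parabolic gap property. Then $G$ has non-elementary relatively hyperbolic proper quotients $\bar G_n$, each with the parabolic gap property, such that $\omega(\bar G_n)\to\omega(G)$.
\end{thm}

For geometrically finite Kleinian groups this answered a question of Dal'bo, Peign\'e, Picaud and Sambusetti \cite{DPPS}. We do not assume in Theorem \ref{ThmB} that $G$ is finitely generated.

\subsection{Schottky sets and Dehn filling}
The proof in \cite{Yang} uses Patterson--Sullivan measures to build a tree of large growth. He, Liu and Yang \cite{HLY} replaced the measures by an extension lemma for contracting elements, and worked in a coned-off quasi-tree of spaces built from a projection complex. Ding and Yang \cite[Theorem C]{DY} recently treated word metrics on acylindrically hyperbolic groups, by means of a sublinear tracking theorem for projections. These two papers cover more groups than we do.

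All three proofs divide by a high power of an element $h$ and then study the kernel. The Greendlinger lemma of \cite{DGO}, carried back from an auxiliary space, shows that nontrivial elements of the kernel follow an axis of $h$ for a long time. The tree is then shown to avoid this behavior. Our proof needs neither of these steps, and it uses no geometry of the metric in which growth is measured beyond the triangle inequality.

\medskip
\noindent\textbf{Outline of proofs of Theorems \ref{ThmA} \& \ref{ThmB}.}
We also divide by $h^n$, but we play ping-pong in the quotient. Make $h$ parabolic, and let $Y$ be the resulting cusped space. By pigeonholing, a ball $B(R)$ contains a set $A$ of almost full exponential size which satisfies a ping-pong criterion in $Y$. The criterion involves only the hyperbolicity constant and finitely many distances. For large $n$, filling along $h^n$ changes neither. So $A$ generates a free semigroup in the quotient, which gives Theorem \ref{ThmA}. The convergence in Theorem \ref{ThmB} follows by taking a large ball as a generating set.

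The one deep input is the Dehn filling theorem of Osin \cite{OsinFill} and Groves--Manning \cite{GM}, with the uniform hyperbolicity constant of \cite{AGM}. It takes the place of the rotating families in the earlier proofs, and it makes no assertion about growth rates.

The other ideas also have precedents. Free semigroups of almost full growth are constructed in \cite[Theorem 4.11]{PPS}, \cite{Mer} and \cite{Yang19}, and Lemma \ref{Large} is a version of these constructions. Proving lower semicontinuity of growth through a finite configuration that persists under approximation goes back to Bishop and Jones \cite{BJ}; see also Fujiwara and Sela \cite{FS}. Groves and Manning \cite[Lemma 2.22]{GM18} use the uniform constant in a similar way, to keep a single element hyperbolic after filling. Our contribution is to combine these ideas into a short proof.

\subsection{Organization of paper}
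Section \ref{Sec2} states the results that we quote. Section \ref{Sec3} contains the whole argument for word metrics. Section \ref{Sec4} is needed only for Theorem \ref{ThmB}: it deals with infinitely generated groups and with the parabolic gap. Both theorems are deduced in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

\subsection{Notations and conventions}
Let $(x,z)_y=\frac12(d(y,x)+d(y,z)-d(x,z))$ be the Gromov product. A space $Y$ is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{hyp}
(x,z)_y\ge\min\{(x,w)_y,(w,z)_y\}-\delta\qquad\text{for all }x,y,z,w\in Y.
\end{equation}
If $Y$ is also proper and geodesic, then $Y\cup\partial Y$ is compact, and two distinct points of $\partial Y$ have neighborhoods $U,V$ such that $(u,v)_y$ is bounded for $u\in U\cap Y$ and $v\in V\cap Y$; see \cite[III.H.3]{BH}.

Given an isometric action on $Y$ and a basepoint $y$, we write
$$
|g|=d(y,gy),\qquad (a,b)=(ay,by)_y=\tfrac12(|a|+|b|-|a^{-1}b|).
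$$
Expanding both products gives
\begin{equation}\label{identity}
(a,aw)+(a^{-1},w)=|a|.
\end{equation}
For a subset $A$ of a group, $A^k$ is the set of products of $k$ elements of $A$.

\subsection{Relatively hyperbolic groups}
The usual definitions of relative hyperbolicity agree for countable groups \cite{Hru}. Let $G$ be non-elementary and relatively hyperbolic, and let $P_1,\dots,P_s$ represent the conjugacy classes of maximal parabolic subgroups. The group $G$ contains a nonabelian free group, so $\omega(G)>0$ in both theorems. It is generated by the $P_i$ and a finite set, and the $P_i$ are finitely generated if $G$ is \cite{OsinMem}.

By \cite[Corollaries 1.7 and 4.5, Theorem 4.3]{OsinElem}, there are an element $h$ of infinite order and a virtually cyclic subgroup $E\ni h$ such that $G$ is hyperbolic relative to $\{P_1,\dots,P_s,E\}$. Replacing $h$ by a power, we assume that $\langle h\rangle$ is normal in $E$.

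If $G$ is finitely generated, let $Y$ be the \emph{cusped space} of this larger peripheral structure \cite[Section 3]{GM}, based at $y=1$. It is a Cayley graph of $G$ with a combinatorial horoball attached to each peripheral coset. We use the following standard properties. The graph $Y$ is locally finite and hyperbolic, and $G$ acts properly on it. The element $h$ fixes exactly one point of $\partial Y$, and the stabilizer of that point is $E$. Finally, $|p^k|=O(\log k)$ for each $p\in P_i$.

\subsection{Dehn filling}
Let $N_n$ be the normal closure of $h^n$ in $G$, and let
$$
\pi_n:G\to\bar G_n=G/N_n .
$$
This is a proper quotient. It is the Dehn filling with kernel $\langle h^n\rangle$ in $E$ and trivial kernel in each $P_i$. For these fillings, the Dehn filling theorem reads as follows.

\begin{thm}\label{Filling}\leavevmode
\begin{enumerate}
\item For $n\gg0$, the map $\pi_n$ is injective on each $P_i$, and $\bar G_n$ is hyperbolic relative to $\{\pi_n(P_1),\dots,\pi_n(P_s)\}$.
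\item Each nontrivial element of $G$ lies in only finitely many $N_n$.
\item If $G$ is finitely generated, there is $\delta$ such that $Y$ and all the graphs $Y/N_n$ with $n\gg0$ are $\delta$-hyperbolic.
\end{enumerate}
\end{thm}

Statements (1) and (2) are \cite[Theorem 1.1]{OsinFill}; the finite peripheral subgroup $\pi_n(E)$ is discarded by \cite[Theorem 2.40]{OsinMem}. Statement (3) is \cite[Proposition 2.3]{AGM}; see \cite[Proposition 2.17]{GMS} for groups with torsion. These references speak of the cusped space of the filled group, which is $Y/N_n$ up to loops and multiple edges.

\section{Schottky sets and their persistence}\label{Sec3}

\subsection{A ping-pong criterion}
Let a group act by isometries on a $\delta$-hyperbolic space $Y$ with basepoint $y$.

\begin{defn}
A nonempty finite subset $A$ of the group is a \emph{Schottky set} if there are numbers $K\ge0$ and $m>D:=2K+4\delta+2$ such that, for all $a,b\in A$,
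$$
(a^{-1},b)\le K,\qquad m\le|a|\le m+1,\qquad |a^{-1}b|>D\ \text{ if }a\ne b.
$$
\end{defn}

These conditions depend only on $\delta$ and on the values of $|\cdot|$ on the finite set $A\cup A^2\cup A^{-1}A$. The next lemma is the classical argument for broken geodesics.

\begin{lem}\label{PingPong}
Let $A$ be a Schottky set and $k\ge1$. Then distinct positive words of length $k$ over $A$ send $y$ to distinct points. Moreover, $|a^k|\ge k$ for each $a\in A$.
\end{lem}

\begin{proof}
We show by induction on the length of a positive word $w$ that
\begin{equation}\label{induction}
(a^{-1},w)\le K+\delta\qquad\text{for all }a\in A.
\end{equation}
This is clear for the empty word. If it holds for $w$, then for $b\in A$ the identity \eqref{identity} gives
\begin{equation}\label{prefix}
(b,bw)\ge m-K-\delta>K+\delta.
\end{equation}
Since $K\ge(a^{-1},b)\ge\min\{(a^{-1},bw),(bw,b)\}-\delta$, we get $(a^{-1},bw)\le K+\delta$. Thus \eqref{induction} and \eqref{prefix} hold for all $w$.

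Suppose that two distinct words of length $k$ agree on $y$. Cancelling their common prefix gives $awy=bw'y$ with $a\ne b$ in $A$. By \eqref{prefix} and \eqref{hyp} we have $(a,b)\ge m-K-2\delta$. Hence
$$
|a^{-1}b|\le 2(m+1)-2(m-K-2\delta)=D,
$$
a contradiction. Finally, \eqref{induction} gives $|aw|=|a|+|w|-2(a^{-1},w)\ge|w|+1$, so $|a^k|\ge k$.
\end{proof}

\subsection{Large Schottky sets}
In the next lemma, $\ell$, $B(R)$ and $\omega$ refer to a proper action of a group $H$ as in the introduction. The notation $|\cdot|$ refers to an action on $Y$, which may be a different one.

\begin{lem}\label{Large}
Let $H$ act properly on a proper geodesic $\delta$-hyperbolic space $Y$, with no global fixed point in $\partial Y$. Assume that $|g|\le C\ell(g)$ for a constant $C$ and all $g\in H$. If $0<\sigma<\omega(H)$, then for arbitrarily large $R$ there is a Schottky set $A\subset B(R)$ with $\sharp A\ge e^{\sigma R}$.
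\end{lem}

\begin{proof}
For a subset $W$ of the compact space $(Y\cup\partial Y)^2$, put
$$
H_W=\{g\in H:(gy,g^{-1}y)\in W\}.
$$
The growth rate of a finite union is the largest of the growth rates of its members. By compactness, there is therefore a point $(\xi,\eta)$ such that $\omega(H_W)>\sigma$ for every neighborhood $W$ of it. These sets $H_W$ are infinite, so $\xi,\eta\in\partial Y$ by properness.

As $H$ does not fix $\xi$, some $f\in H$ has $f\xi\ne\eta$. Choose neighborhoods $U$ of $f\xi$ and $V$ of $\eta$ between which Gromov products are at most some $K_0$. Put $T=fH_W$, where $W=f^{-1}U\times V$. Then $\omega(T)>\sigma$. For $a,b\in T$, the point $by$ lies in $U$, and $a^{-1}y$ is within $|f|$ of a point of $V$. So
$$
(a^{-1},b)\le K:=K_0+|f|\qquad\text{for all }a,b\in T.
$$
Let $D=2K+4\delta+2$ and $M=\sharp\{g\in H:|g|\le D\}$.

Fix $\sigma<\sigma'<\omega(T)$. For arbitrarily large $R$, the set $T\cap B(R)$ has at least $e^{\sigma'R}$ elements. They all satisfy $|a|\le CR$, so for some $m$ at least $e^{\sigma'R}/(CR+1)$ of them satisfy $m\le|a|\le m+1$. Among these, take a maximal subset $A$ with $|a^{-1}b|>D$ for $a\ne b$. If $R$ is large, then
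$$
\sharp A\ge\frac{e^{\sigma'R}}{M(CR+1)}\ge e^{\sigma R}.
$$
Also $m>D$ for large $R$, because only finitely many $g$ have $|g|\le D+1$. Thus $A$ is a Schottky set.
\end{proof}

\subsection{Passing to the quotient}
We return to the fillings $\pi_n$ of Section \ref{Sec2}. We write $\omega_S$ for growth rates in the word metric of a generating set $S$ or of its image in a quotient.

\begin{prop}\label{Persist}
Assume that $G$ is finitely generated. Let $H\le G$ be generated by a finite symmetric set $S$, with $h\in H$ and $\omega_S(H)>0$. Then
$$
\omega_S(\pi_n(H))\to\omega_S(H).
$$
Moreover, for $n\gg0$ the group $\pi_n(H)$ is not contained in any $\pi_n(P_i)$.
\end{prop}

\begin{proof}
Let $Y$ be the cusped space, and take $\delta$ from Theorem \ref{Filling}(3). The group $H$ contains $h$ and is not contained in the virtually cyclic group $E$, so it fixes no point of $\partial Y$. Also $|g|\le C\ell(g)$, where $\ell$ is the word length of $S$ and $C=\max_{x\in S}|x|$. Given $0<\sigma<\omega_S(H)$, Lemma \ref{Large} provides a Schottky set $A\subset B(R)$ with $\sharp A\ge e^{\sigma R}$.

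In $Y/N_n$, an element $g$ moves the basepoint by $|g|_n=\min_{u\in N_n}|ug|$. If $|ug|<|g|$, then $u\ne1$ and $|u|<2|g|$, which leaves finitely many possibilities for $u$. So Theorem \ref{Filling}(2) gives $|g|_n=|g|$ for each fixed $g$ and $n\gg0$.

Apply this to the finite set $A\cup A^2\cup A^{-1}A$. For $n\gg0$, we find that $A$ is a Schottky set for the action on the $\delta$-hyperbolic space $Y/N_n$. This action factors through $\pi_n$, so Lemma \ref{PingPong} yields
$$
\sharp\,\pi_n(B(kR))\ge\sharp\,\pi_n(A^k)=(\sharp A)^k\ge e^{\sigma kR}\qquad\text{for all }k\ge1.
$$
Hence $\sigma\le\omega_S(\pi_n(H))\le\omega_S(H)$ for $n\gg0$, which proves the convergence.

For $a\in A$ we have $|a^k|_n\ge k$, whereas $|p^k|_n\le|p^k|=O(\log k)$ for $p\in P_i$. So $\pi_n(a)\notin\pi_n(P_i)$.
\end{proof}

\section{Two facts about cusp-uniform actions}\label{Sec4}

In this section the action of $G$ on $X$ is cusp-uniform, $o\notin\mathcal U$, and $\ell(g)=d(o,go)$.

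\subsection{Embedding in a finitely generated group}
If $G$ is finitely generated, one can take $G'=G$ in the next lemma.

\begin{lem}\label{Embed}
The group $G$ embeds in a finitely generated group $G'$ which is hyperbolic relative to $\{P_1',\dots,P_s',E\}$, where $P_i\le P_i'$.
\end{lem}

\begin{proof}
Each $P_i$ is countable, so it embeds in a finitely generated group $P_i'$ \cite{HNN}. Let $G'$ be obtained by amalgamating each $P_i'$ to $G$ along $P_i$. It is finitely generated.

We use Bowditch's characterization of relative hyperbolicity \cite{Bow}, \cite{Hru}. It asks for an action on a connected hyperbolic graph which is \emph{fine} (each edge lies in finitely many circuits of each length), with finite edge stabilizers and finitely many orbits of edges, such that the peripheral subgroups represent the conjugacy classes of infinite vertex stabilizers.

Let $\mathcal K$ be such a graph for $G$ and $\{P_1,\dots,P_s,E\}$, and let $v_i$ be the vertex fixed by $P_i$. Take a copy $g\mathcal K$ for each coset $gG$ in $G'$, and identify $gpv_i$ with $gv_i$ for all $g\in G'$ and $p\in P_i'$. The copies are thereby glued at cut vertices, in the pattern of the Bass--Serre tree. Every circuit lies in one copy, so the resulting connected graph is fine and hyperbolic. The group $G'$ acts on it with finite edge stabilizers and finitely many orbits of edges. The infinite vertex stabilizers are the conjugates of the $P_i'$ and of $E$.
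\end{proof}

\subsection{Growth of parabolic subgroups}
Injectivity of $\pi_n$ on $P_i$ gives $\omega(\pi_n(P_i))\ge\omega(P_i)$. The parabolic gap requires the opposite inequality, so we must check that elements of $P_i$ do not become much shorter in the quotient. We start with two standard estimates.

\begin{lem}\label{Cusp}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item If $p,q\in P_i$, then $\ell(pq)\le\max\{\ell(p),\ell(q)\}+C$.
\item Every $g\in G$ is a product of at most $C(\ell(g)+1)$ elements of the set $B(C)\cup\bigcup_i\big(P_i\cap B(\ell(g)+C)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_i$ be the horoball preserved by $P_i$, with center $\xi_i$. The group $P_i$ is cocompact on the horosphere $\partial U_i\subset X$ \cite[Section 6]{Bow}. Choose $M$ such that $X\setminus\mathcal U$ lies within $M$ of $Go$, and each $\partial U_i$ lies within $M$ of $P_io$.

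(1) The orbit $P_io$ stays a bounded distance from $\partial U_i$, so a Busemann function at $\xi_i$ is bounded on it. That is, $(po,\xi_i)_o=\ell(p)/2+O(1)$ for $p\in P_i$. By hyperbolicity, $2(p^{-1}o,qo)_o\ge\min\{\ell(p),\ell(q)\}-O(1)$. Now use $\ell(pq)=\ell(p)+\ell(q)-2(p^{-1}o,qo)_o$.

(2) On a geodesic $[o,go]$, mark $go$ and the points at integer distance from $o$. Replace each marked point in $\mathcal U$ by the two endpoints of its component in $[o,go]\cap\mathcal U$. This gives at most $2\ell(g)+4$ successive points $z_0=o,\dots,z_r=go$ outside $\mathcal U$. Two consecutive points are either at distance at most $1$, or on the boundary of one horoball.

Choose $g_j$ with $d(g_jo,z_j)\le M$, taking $g_0=1$ and $g_r=g$. In the first case, $\ell(g_{j-1}^{-1}g_j)\le2M+1$. In the second, $z_{j-1}$ and $z_j$ are within $M$ of $upo$ and $uqo$ respectively, for some $u\in G$ and $p,q\in P_i$. Then
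$$
g_{j-1}^{-1}g_j=(g_{j-1}^{-1}up)\,(p^{-1}q)\,(q^{-1}u^{-1}g_j),
$$
and the three factors have lengths at most $2M$, $\ell(g)+2M$ and $2M$.
\end{proof}

The following is the case of a single isolated component in Osin's lemma \cite[Lemma 2.27]{OsinMem}; see also \cite[Lemma 2.11]{OsinElem}.

\begin{lem}\label{Isolated}
Let $\Gamma$ be hyperbolic relative to $\{Q_1,\dots,Q_s\}$, and generated by these subgroups and a finite symmetric set $F$. Consider its Cayley graph over the alphabet $F\sqcup Q_1\sqcup\dots\sqcup Q_s$. There are a constant $L$ and finite subsets $\Omega_i\subset Q_i$ with the following property. If a cycle of length $k$ has exactly one $Q_i$-edge with endpoints in $Q_i$, then the label of this edge is a product of at most $Lk$ elements of $\Omega_i$.
\end{lem}

\begin{prop}\label{Parabolic}
For $n\gg0$ and all $i$, we have $\omega(\pi_n(P_i))=\omega(P_i)$.
\end{prop}

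\begin{proof}
Fix $n$ as in Theorem \ref{Filling}(1); the constants below may depend on it. Apply Lemma \ref{Isolated} to $\bar G_n$, with $Q_j=\pi_n(P_j)$ and $F=\pi_n(B(C))$.

Let $p\in P_i$ satisfy $\pi_n(p)\in\pi_n(B(t))$, where $t\ge2$. Lemma \ref{Cusp}(2) gives a path of length $O(t)$ from $1$ to $\pi_n(p)$, whose $Q_i$-edges have labels in $\pi_n(P_i\cap B(t+C))$. Cut this path at its vertices in $Q_i$. Each piece either is a single $Q_i$-edge, or has no $Q_i$-edge with endpoints in $Q_i$. In the latter case, close it up with a $Q_i$-edge and apply Lemma \ref{Isolated}.

This expresses $\pi_n(p)$ as a product of $O(t)$ elements of $\Omega_i\cup\pi_n(P_i\cap B(t+C))$. As $\pi_n$ is injective on $P_i$, the element $p$ is a product of $O(t)$ elements of $P_i$, each of length at most $t+O(1)$. Multiplying the factors in pairs, $O(\log t)$ rounds of Lemma \ref{Cusp}(1) give $\ell(p)\le t+O(\log t)$. Therefore
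$$
\sharp(P_i\cap B(t))\le\sharp\big(\pi_n(P_i)\cap\pi_n(B(t))\big)\le\sharp\big(P_i\cap B(t+O(\log t))\big),
$$
and the two growth rates agree.
\end{proof}

\section{Proofs of Theorems \ref{ThmA} \& \ref{ThmB}}\label{Sec5}

In both proofs we take the groups $\bar G_n=G/N_n$ with $n\gg0$. They are proper quotients, and they are relatively hyperbolic by Theorem \ref{Filling}(1).

\subsection{Proof of Theorem \ref{ThmA}}
Proposition \ref{Persist} with $H=G$ gives $\omega(\bar G_n)\to\omega(G)$. For $n\gg0$ it also shows that $\bar G_n$ has exponential growth and proper peripheral subgroups, so $\bar G_n$ is non-elementary. \qed

\subsection{Proof of Theorem \ref{ThmB}}
Fix $0<\sigma<\omega(G)$. Lemma \ref{Large}, applied with $Y=X$, gives $R\ge\ell(h)$ and a Schottky set $A\subset B(R)$ with $\sharp A\ge e^{\sigma R}$. Let $H$ be generated by the finite symmetric set $S=B(R)$. Then $h\in H$, and $\omega_S(H)\ge\log\sharp A\ge\sigma R$ by Lemma \ref{PingPong}.

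Take $G'$ from Lemma \ref{Embed}, and let $\pi_n'$ be its quotient map by the normal closure of $h^n$. The restriction of $\pi_n'$ to $G$ factors through $\pi_n$, and $S^k\subset B(kR)$. Hence $\sharp\,\pi_n(B(kR))\ge\sharp\,\pi_n'(S^k)$. By Proposition \ref{Persist} for $H\le G'$,
$$
\omega(\bar G_n)\ge\frac{\omega_S(\pi_n'(H))}{R}\longrightarrow\frac{\omega_S(H)}{R}\ge\sigma .
$$
Since $\sigma$ was arbitrary and $\omega(\bar G_n)\le\omega(G)$, we conclude that $\omega(\bar G_n)\to\omega(G)$.

There are finitely many $P_i$, and each has $\omega(P_i)<\omega(G)$. So Proposition \ref{Parabolic} gives
$$
\omega(\pi_n(P_i))=\omega(P_i)<\omega(\bar G_n)\qquad\text{for all $i$ and $n\gg0$.}
$$
Growth rates are invariant under conjugation, so $\bar G_n$ has the parabolic gap property. In particular its peripheral subgroups are proper. It is not virtually cyclic, because $\pi_n(H)$ has exponential growth. \qed

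\begin{rem}
The proof of convergence uses neither the parabolic gap property nor the finiteness of $\omega(G)$. This is consistent with \cite{HLY}, where convergence is also obtained without a gap hypothesis.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGM} I. Agol, D. Groves and J. F. Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. \textbf{13} (2009).

\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997).

\bibitem{Bow} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Cou} R. Coulon, \emph{Growth of periodic quotients of hyperbolic groups}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

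\bibitem{DPPS} F. Dal'bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, \emph{On the growth of quotients of Kleinian groups}, Ergodic Theory Dynam. Systems \textbf{31} (2011).

\bibitem{DY} L. Ding and W. Yang, \emph{Sublinear projection tracking in acylindrically hyperbolic groups}, arXiv:2607.25555.

\bibitem{Ers} A. Erschler, \emph{Growth rates of small cancellation groups}, in: Random walks and geometry, de Gruyter, 2004.

\bibitem{FS} K. Fujiwara and Z. Sela, \emph{The rates of growth in a hyperbolic group}, Invent. Math. \textbf{233} (2023).

\bibitem{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. \textbf{168} (2008).

\bibitem{GM18} D. Groves and J. F. Manning, \emph{Dehn fillings and elementary splittings}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1506.03831.

\bibitem{GMS} D. Groves, J. F. Manning and A. Sisto, \emph{Boundaries of Dehn fillings}, Geom. Topol. \textbf{23} (2019); arXiv:1612.03497.

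\bibitem{HLY} Z. He, J. Liu and W. Yang, \emph{Large quotients of group actions with a contracting element}, arXiv:2007.15825.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{24} (1949).

\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{Mer} P. Mercat, \emph{Entropy of isometries semi-groups of hyperbolic space}, arXiv:1602.07809.

\bibitem{OsinMem} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006).

\bibitem{OsinElem} D. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006).

\bibitem{OsinFill} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007).

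\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque \textbf{373} (2015).

\bibitem{Shu} A. G. Shukhov, \emph{On the dependence of the growth exponent on the length of the defining relation}, Math. Notes \textbf{65} (1999).

\bibitem{Yang} W. Yang, \emph{Patterson--Sullivan measures and growth of relatively hyperbolic groups}, Peking Math. J. \textbf{5} (2022); arXiv:1308.6326.

\bibitem{Yang14} W. Yang, \emph{Growth tightness for groups with contracting elements}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014).

\bibitem{Yang19} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019); arXiv:1612.03648.

\end{thebibliography}

\end{document}
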